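# A short proof of the existence of $k$-regular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczyński, Januszkiewicz, Jelisiejew and Michałek constructed real and complex $k$-regular maps from $m$-space into dimension $(m+1)(k-1)$, and into dimension $m(k-1)+1$ when $k\le 9$ or $m\le2$. We give a short proof of both bounds that uses only linear algebra and elementary dimension theory. A supplementary argument extends the second bound to $k\le13$. The previous range was $k\le11$.

## 1. Introduction

Let $m\ge1$, $k\ge2$, and $\mathbb F=\mathbb R$ or $\mathbb C$. A continuous map into $\mathbb F^N$ is *$k$-regular* if the images of any $k$ distinct points are linearly independent. General position gives a $k$-regular map $\mathbb F^m\to\mathbb F^{(m+1)k}$. The main result of Buczyński, Januszkiewicz, Jelisiejew and Michałek improves this.

**Theorem A** ([BJJM, Theorems 1.2 and 1.3]).

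(a) *There is a $k$-regular map $\mathbb F^m\to\mathbb F^{(m+1)(k-1)}$.*

(b) *If $k\le9$ or $m\le2$, there is a $k$-regular map $\mathbb F^m\to\mathbb F^{m(k-1)+1}$.*

**Previous work.** The proof of (a) in [BJJM] compactifies the configuration space by the Hilbert scheme and uses the Hilbert–Chow morphism. The proof of (b) also uses:

- Briançon's theorem on the punctual Hilbert scheme of the plane;
- flag Hilbert schemes;
- Iarrobino's symmetric decomposition of Hilbert functions and his count of compressed algebras;
- Macaulay's growth theorem;
- normal forms and deformations due to Casnati, Jelisiejew and Notari.

Jelisiejew and Keneshlou [JK] extended (b) to $k\le11$, using Białynicki-Birula decompositions and computer calculations. I know of no simpler proof of Theorem A than the original one. For prime $k$ there is no $k$-regular map $\mathbb C^m\to\mathbb C^N$ with $N\le m(k-1)$ [BCLZ], so (b) is then optimal over $\mathbb C$.

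**What is new.** Sections 2 and 3 give a complete proof of Theorem A that uses none of the tools above and no schemes. We work directly with limits of linear combinations of $k$ point evaluations. Part (a) follows by translating one point to the origin. Part (b) follows because such a limit $\lambda$ defines a bilinear form $\lambda(fg)$ of rank at most $k$.

The remaining sections are supplements. Let $d_i^{\rm sm}$ and $d_i^{\rm Gor}$ be the dimensions of the smoothable and Gorenstein loci in the Hilbert scheme of length $i$ subschemes of $\mathbb C^m$ supported at $0$. Section 4 recovers the two bounds that [BJJM] state in these terms.

**Theorem B** ([BJJM, §1.3]). *There are $k$-regular maps $\mathbb F^m\to\mathbb F^N$ for $N=d_k^{\rm sm}+k$ and for $N=\max_{2\le i\le k}(d_i^{\rm Gor}+i)$.*

Section 5 proves the following extension without machine computation. Its second assertion settles the Gorenstein cases $k=12,13$ left open in [JK, Theorem 1.2].

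**Theorem C.** *For $k\le13$ and every $m$, there is a $k$-regular map $\mathbb F^m\to\mathbb F^{m(k-1)+1}$, and $d_k^{\rm Gor}=(m-1)(k-1)$.*

With the lower bound of [BCLZ], this shows that the least $N$ admitting a $13$-regular map $\mathbb C^m\to\mathbb C^N$ is $12m+1$.

**Credit.** The idea of projecting generically and shrinking to a small ball is from [BJJM]. The set $L$ below is the cone over their *areole*, described by limits as in [MM]. Lemma 2 and the two reductions in Lemma 6 are elementary replacements for dimension counts in [BJJM]. The passage from $\lambda$ to a finite algebra is Macaulay duality. The centralizer count in Lemma 5 is familiar from commuting nilpotent matrices [Ba]; compare [Pa, Theorem E].

**Conventions.** The dimension of a subset of a complex affine space is the dimension of its Zariski closure. We use these standard facts:

- Polynomial maps do not raise dimension, and they preserve irreducibility.
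- A proper closed subset of an irreducible variety has smaller dimension.
- If all nonempty fibres of a morphism defined on $X$ have dimension at least $z$, its image has dimension at most $\dim X-z$.

## 2. Proof of Theorem A(a)

Let $S=\mathbb C[x_1,\dots,x_m]$, and let $P\subset S$ be the space of polynomials of degree less than $k$. Write $\delta_p$ for evaluation at $p$. Let $L\subset P^*$ be the set of all limits of sequences $\lambda_n|_P$, where
$$\lambda_n=\sum_{i=1}^k c_{n,i}\,\delta_{p_{n,i}},\qquad p_{n,1},\dots,p_{n,k}\in\mathbb C^m\text{ distinct},\qquad p_{n,i}\to0. \tag{1}$$
The coefficients $c_{n,i}\in\mathbb C$ may be unbounded. The set $L$ is a cone, that is, it is stable under scalar multiplication.

**Lemma 1.** *If $\dim L\le N$, there is a $k$-regular map $\mathbb F^m\to\mathbb F^N$.*

*Proof.* View elements of $P$ as linear functions on $P^*$. The real polynomials span $P$, and a real vector space is not a finite union of proper subspaces. So some real $f_1\in P$ vanishes identically on no positive-dimensional component of the Zariski closure $\overline L$. Intersect with $\{f_1=0\}$ and repeat. We obtain real $f_1,\dots,f_N\in P$ whose common zero set in $\overline L$ is a finite cone, hence $\{0\}$.

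We claim that $f=(f_1,\dots,f_N)$ is $k$-regular on some ball $|x|<\varepsilon$ in $\mathbb C^m$. Otherwise there are nontrivial combinations $\lambda_n$ as in (1) that kill every $f_j$. By Lagrange interpolation $\lambda_n|_P\ne0$, so we may scale it to have norm $1$. A subsequence then converges to a nonzero element of $L$ that kills every $f_j$, a contradiction.

Thus $x\mapsto f\big(\varepsilon x/\sqrt{1+|x|^2}\big)$ is $k$-regular on $\mathbb C^m$. It maps $\mathbb R^m$ into $\mathbb R^N$, which gives the real case. ∎

**Lemma 2.** $\dim L\le(m+1)(k-1)$.

*Proof.* Let $X\subset(\mathbb C^m)^{k-1}\times P^*$ be the Zariski closure of the set of points
$$\big(q_2,\dots,q_k,\ (c_1\delta_0+c_2\delta_{q_2}+\dots+c_k\delta_{q_k})|_P\big),\qquad q_i\in\mathbb C^m,\ c_i\in\mathbb C .$$
It is irreducible, of dimension at most $m(k-1)+k$. Its proper closed subset $X_0=\{q_2=\dots=q_k=0\}$ therefore has dimension at most $(m+1)(k-1)$.

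Let $\lambda\in L$ be the limit of (1). Translation by $-p_{n,1}$ acts on $P$ by operators that tend to the identity. Hence $\sum_i c_{n,i}\,\delta_{p_{n,i}-p_{n,1}}$ also tends to $\lambda$ on $P$. So $\{0\}\times L\subset X_0$. ∎

Lemmas 1 and 2 prove Theorem A(a).

## 3. Proof of Theorem A(b)

Let $\mathfrak m=(x_1,\dots,x_m)$. The *rank* of a linear functional $\lambda$ on $S$ is the rank of the symmetric form
$$\langle f,g\rangle=\lambda(fg).$$
Let $Z_{m,r}$ be the set of functionals of rank at most $r$ that vanish on some power of $\mathfrak m$.

Take $0\ne\lambda\in Z_{m,r}$. The kernel of its form is an ideal $I$. The algebra $A=S/I$ has dimension $\operatorname{rank}\lambda$, and the form is nondegenerate on $A$. The image $\mathfrak n$ of $\mathfrak m$ is nilpotent and is the unique maximal ideal of $A$. Its powers decrease strictly until they vanish, so $\mathfrak n^r=0$. Hence $Z_{m,r}$ lies in the finite-dimensional space $(S/\mathfrak m^r)^*$. We identify $P^*$ with $(S/\mathfrak m^k)^*$.

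**Lemma 3.** *If $\lambda\in L$ is the limit of (1), then $\lambda_n(f)\to\lambda(f)$ for every $f\in S$. Consequently $L\subset Z_{m,k}$.*

*Proof.* We show by induction on the degree that $\lambda_n(w)\to0$ for each monomial $w$ of degree at least $k$. Write $w=x_{j_1}\cdots x_{j_k}w'$. The polynomial
$$w_n=w'\prod_{i=1}^k\big(x_{j_i}-x_{j_i}(p_{n,i})\big)$$
vanishes at all $k$ points, so $\lambda_n(w)=\lambda_n(w-w_n)$. The difference $w-w_n$ is a combination of monomials of lower degree, on which $\lambda_n$ converges. Its coefficients tend to $0$, so $\lambda_n(w)\to0$.

Each $\lambda_n$ has rank at most $k$. The vanishing of the minors of size $k+1$ passes to the limit. ∎

By Lemmas 1 and 3, it remains to prove the following estimate.

**Proposition 4.** *If $m\le2$ or $r\le9$, then*
$$\dim Z_{m,r}\le m(r-1)+1. \tag{2}$$

If $m=1$ or $r=1$, the right side is the dimension of $(S/\mathfrak m^r)^*$, so (2) holds.

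**Lemma 5.** *Inequality (2) holds for $m=2$.*

*Proof.* By induction on $r$, it suffices to count functionals $\lambda$ of rank exactly $r$. Choose a basis of $A$ in which multiplication by $x_1$ is a nilpotent Jordan matrix $J$. There are finitely many such matrices, so fix one. Let $C$ be the algebra of matrices commuting with $J$, and put $z=\dim C$. Then
$$\lambda(f)=w\,f(J,Y)\,v,$$
where $Y\in C$ is multiplication by $x_2$, the column $v$ is $1\in A$, and the row $w$ is $\lambda$. Here $\operatorname{tr}Y=0$, and $v$ generates $\mathbb C^r$ under $J$ and $Y$.

The triples $(Y,v,w)$ with these two properties form a Zariski open subset of a vector space of dimension $(z-1)+2r$. The $z$-dimensional group $C^\times$ acts on them by
$$(Y,v,w)\mapsto(gYg^{-1},\,gv,\,wg^{-1})$$
and preserves the values $w f(J,Y)v$. The action is free, because a matrix that commutes with $J,Y$ and fixes $v$ is the identity. So the map recording these values for $\deg f<r$ has fibres of dimension at least $z$. Its image has dimension at most $2r-1$. ∎

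**Lemma 6.** *Let $m\ge3$ and $r\ge2$. Assume (2) for $(m-1,r)$ and for $(m,r-1)$. Then, outside a set of dimension at most $m(r-1)+1$, the form of every $\lambda\in Z_{m,r}$ has rank exactly $r-2m-2$ on $\mathfrak m^2$. In particular, (2) holds if $r<2m+2$.*

*Proof.* We may discard $Z_{m,r-1}$, so $\dim A=r$. We discard two further families.

*Step 1: a redundant variable.* Suppose $\dim\mathfrak n/\mathfrak n^2<m$. Then $m-1$ of the variables, say $x'=(x_1,\dots,x_{m-1})$, span $\mathfrak n/\mathfrak n^2$. They generate $A$, since $\mathfrak n$ is nilpotent. So some $r-1$ monomials in $x'$, of degrees between $1$ and $r-1$, form a basis of $\mathfrak n$. In $A$ we have $x_m=g(x')$ for a linear combination $g$ of these monomials. Hence
$$\lambda(f)=\lambda'\big(f(x',g(x'))\big),\qquad\text{where }\ \lambda'=\lambda|_{\mathbb C[x']}\in Z_{m-1,r}.$$
There are finitely many choices of variables and monomials, and $g$ has $r-1$ coefficients. These $\lambda$ form a set of dimension at most $\dim Z_{m-1,r}+r-1\le m(r-1)+1$.

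From now on $\dim\mathfrak n/\mathfrak n^2=m$. Put $K=(\mathfrak n^2)^\perp$, an ideal of $A$ of dimension $m+1$. We have $\mathfrak n^2\ne0$, since otherwise $\mathfrak n$ would lie in the line $\mathfrak n^\perp$. So $K$ is a proper ideal, and
$$\mathfrak n^\perp\subset K\subset\mathfrak n .$$

*Step 2: subtracting a square.* Suppose some $y\in K$ has $\langle y,y\rangle=1$. The functional $f\mapsto\langle y,f\rangle$ kills $\mathfrak m^2$. On $\mathfrak m$ it is therefore a directional derivative $f\mapsto\partial_\xi f(0)$, with $\xi\in\mathbb C^m$. Define
$$\lambda'(f)=\lambda(f)-\tfrac12\,\partial_\xi^2f(0).$$
For $f,g\in\mathfrak m$, the Leibniz rule gives
$$\lambda'(fg)=\langle f,g\rangle-\langle y,f\rangle\langle y,g\rangle .$$
This form descends to the $(r-1)$-dimensional space $\mathfrak n$, where its kernel contains the plane $\mathbb Cy\oplus\mathfrak n^\perp$. So it has rank at most $r-3$.

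Passing from $\mathfrak m$ to $S=\mathbb C\oplus\mathfrak m$ adds one row and one column, so $\lambda'\in Z_{m,r-1}$. These $\lambda$ form a set of dimension at most $\dim Z_{m,r-1}+m\le m(r-1)+1$.

*What remains.* For every other $\lambda$ the form vanishes on $K$, so $K\subset K^\perp=\mathfrak n^2$. Its rank on $\mathfrak m^2$ is then
$$\dim\mathfrak n^2-\dim K=(r-1-m)-(m+1)=r-2m-2.\qquad∎$$

*Proof of Proposition 4.* Use induction on $m+r$. By Lemmas 5 and 6, only the cases with $m\ge3$ and $2m+2\le r\le9$ remain. Thus $m=3$ and $r\in\{8,9\}$, and we need only count those $\lambda$ whose form has rank $r-8$ on $\mathfrak m^2$. There are $20$ monomials of degree at most $3$ in three variables.

If $r=8$, then $\lambda(\mathfrak m^4)=0$. This leaves $20\le3\cdot7+1$ parameters.

If $r=9$, then $\lambda(fg)=u(f)u(g)$ for $f,g\in\mathfrak m^2$, where $u$ is a nonzero functional on $\mathfrak m^2$. Its kernel $\{f\in\mathfrak m^2:\lambda(f\mathfrak m^2)=0\}$ is an ideal. The variables act nilpotently on the line $\mathfrak m^2/\ker u$, hence by zero, so $u(\mathfrak m^3)=0$. Thus $\lambda|_{\mathfrak m^4}$ is given by the six values of $u$ on quadratic monomials. These satisfy $u(x_1^2)u(x_2^2)=u(x_1x_2)^2$. This leaves at most $20+5=3\cdot8+1$ parameters. ∎

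**This completes the proof of Theorem A.**

## 4. Supplement: proof of Theorem B

We now use basic properties of the Hilbert scheme, since it occurs in the statement. Let $H_i$ be the punctual Hilbert scheme. Its points are the ideals $I\supset\mathfrak m^i$ of codimension $i$ in $S$. The pairs $(I,\lambda)$ with $\lambda(I)=0$ form a vector bundle of rank $i$ over $H_i$.

*The Gorenstein bound.* The algebra $S/I$ is Gorenstein exactly when some functional on it has a nondegenerate form [Ei, Chapter 21]. So the nondegenerate pairs $(I,\lambda)$ form an open subset of the bundle whose image in $H_i$ is the Gorenstein locus. This subset maps bijectively onto the functionals of rank exactly $i$ in $Z_{m,i}$. Hence
$$\dim\{\lambda\in Z_{m,i}:\operatorname{rank}\lambda=i\}=d_i^{\rm Gor}+i. \tag{3}$$
Ranks $0$ and $1$ contribute only a line. So $\dim Z_{m,k}=\max_{2\le i\le k}(d_i^{\rm Gor}+i)$, and Lemmas 1 and 3 apply.

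*The smoothable bound.* Let $\lambda\in L$ be the limit of (1), and let $I_n$ be the ideal of $\{p_{n,1},\dots,p_{n,k}\}$. The Hilbert scheme of $k$ points in $\mathbb P^m$ is compact. After passing to a subsequence, $I_n$ therefore converges to a smoothable $I\in H_k$.

Choose monomials forming a basis of $S/I$. For large $n$ they also form a basis of $S/I_n$, and the coordinates of any fixed polynomial in this basis converge. This is the standard affine chart of the Hilbert scheme [MS, Chapter 18].

Thus each $f\in I$ is congruent modulo $I_n$ to a combination $g_n$ of these monomials, with $g_n\to0$. By Lemma 3,
$$\lambda(f)=\lim\lambda_n(f)=\lim\lambda_n(g_n)=0.$$
So $L$ lies in the image of the bundle over the smoothable locus. Hence $\dim L\le d_k^{\rm sm}+k$, and Lemma 1 applies. ∎

## 5. Supplement: proof of Theorem C

We extend (2) to $r\le13$. Let $S_a$ be the space of forms of degree $a$. A product of subspaces means the span of all products.

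We use Borel's fixed point theorem: a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point [Bo, Theorem 10.4]. Bounding squares of subspaces by reduction to Borel-fixed ones also appears in [Vi].

**Lemma 7.** *Let $m\ge3$ and $a\ge2$, and let $U\subset S_a$ have codimension $h$.*

(i) *If $h\le2$, then $S_1U$ has codimension at most $h$, and $U^2$ and $S_1U^2$ have codimension at most $mh$.*

(ii) *If $h=3$, $a=2$ and $m\le4$, then $U^2$ has codimension at most $3m+1$.*

*Codimensions are taken in the space of forms of the relevant degree.*

*Proof.* The case $h=0$ is trivial. Otherwise the counterexamples form a closed $GL_m$-stable subset of a Grassmannian, so it suffices to check Borel-fixed $U$. Such a $U$ is spanned by monomials. Its set of missing monomials is closed under replacing a factor $x_j$ by $x_i$ with $i<j$. This leaves four possibilities. In each, $U$ is the degree $a$ part of an ideal $J$ generated in degrees at most $2$.

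| Missing monomials | $J$ | Codimension of $(J^2)_d$ |
|---|---|---|
| $x_1^a$ | $(x_2,\dots,x_m)$ | $m$, for $d\ge4$ |
| $x_1^a,\ x_1^{a-1}x_2$ | $(x_2^2,x_3,\dots,x_m)$ | $4+2(m-2)$, for $d\ge4$ |
| $x_1^2,\ x_1x_2,\ x_2^2$ | $(x_3,\dots,x_m)$ | $5+4(m-2)$, for $d=4$ |
| $x_1^2,\ x_1x_2,\ x_1x_3$ | $(x_2,x_3)^2+(x_4,\dots,x_m)$ | $10+3(m-3)$, for $d=4$ |

The last column counts the monomials outside $J^2$ according to whether they have degree $0$ or $1$ in the variables that belong to $J$. Since $S_1U=J_{a+1}$, $U^2=(J^2)_{2a}$ and $S_1U^2=(J^2)_{2a+1}$, the claims follow. ∎

**Proposition 8.** *Inequality (2) holds for all $r\le13$.*

*Proof.* Use induction on $m+r$. By Lemmas 5 and 6, we need only count those $\lambda\in(S/\mathfrak m^r)^*$ whose form has rank $t=r-2m-2\ge0$ on $\mathfrak m^2$, where
$$m=3,\ t\le5;\qquad m=4,\ t\le3;\qquad\text{or}\qquad m=5,\ t\le1.$$

For $d\ge4$, write $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. Let $\rho_d$ be the rank of the pairing $\lambda(fg)$ on $\mathfrak m^a\times\mathfrak m^b$. Its left kernel is the ideal
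$$R_d=\{f\in\mathfrak m^a:\lambda(f\mathfrak m^b)=0\}.$$
Let $U_d$ be the image of $R_d$ in $\mathfrak m^a/\mathfrak m^{a+1}=S_a$.

The space $R_d$ has codimension $\rho_d$ in $\mathfrak m^a$, and $R_d\cap\mathfrak m^{a+1}$ has codimension $\rho_{d+1}$ in $\mathfrak m^{a+1}$. Therefore
$$h_d:=\operatorname{codim}U_d=\rho_d-\rho_{d+1},\qquad\sum_{d\ge4}h_d=t.$$
Let $e_d$ be the codimension of $S_{b-a}U_d^2$ in $S_d$.

*A tangent space bound.* Fixing all the $\rho_d$ divides our set into finitely many locally closed strata. Let $T$ be the tangent space at a smooth point $\lambda$ of a stratum. We argue as for catalecticant varieties [IK].

Each $\dot\lambda\in T$ is the velocity of a holomorphic path $\lambda_s$ in the stratum. Take $f\in R_d$ and $g\in\mathfrak m^{b-a}R_d\subset\mathfrak m^b$. Since the rank is constant, $f$ extends to a holomorphic path $f_s$ in the left kernels. Differentiating $\lambda_s(f_sg)=0$ gives
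$$\dot\lambda(fg)=-\lambda(\dot fg)=0,$$
because $\dot fg\in\mathfrak m^bR_d$.

So if $\dot\lambda\in T$ kills $\mathfrak m^{d+1}$, its restriction to $S_d$ kills $S_{b-a}U_d^2$. Filtering $T$ by degree gives
$$\dim T\le\binom{m+3}{3}+\sum_{d\ge4}e_d. \tag{4}$$

*Degrees $d\ge5$.* The definitions give $U_d\subset U_{d+1}$ for even $d$, and $S_1U_d\subset U_{d+1}$ for odd $d$. In particular $h_5\le h_4$. Since $h_4+h_5\le5$, we get $h_5\le2$. By these inclusions and Lemma 7(i), $h_d\le2$ for all $d\ge5$. Hence $e_d\le mh_d$ for all $d\ge5$.

*Degree $4$.* There are three cases.

- If $h_4\le2$, then $e_4\le mh_4$ by Lemma 7(i). This always applies when $m=5$.
- If $h_4=3$, then $m\le4$, and $e_4\le mh_4+1$ by Lemma 7(ii).
- If $h_4\in\{4,5\}$, then $m=3$ and $U_4\ne0$. So $e_4\le\dim S_4-1=14\le mh_4+2$.

For $m=3,4,5$, the right side of (4) is therefore at most
$$20+3t+2,\qquad35+4t+2,\qquad56+5t,$$
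respectively. Each of these equals $m(2m+1+t)+1=m(r-1)+1$. ∎

*Proof of Theorem C.* Proposition 8 and Lemmas 1 and 3 give the maps. Proposition 8 and (3) give $d_k^{\rm Gor}\le(m-1)(k-1)$. For the reverse inequality, consider the ideals
$$\big(x_1^k,\ x_2-g_2(x_1),\ \dots,\ x_m-g_m(x_1)\big),\qquad\deg g_j<k,\quad g_j(0)=0.$$
They are pairwise distinct, have Gorenstein quotient $\mathbb C[x_1]/(x_1^k)$, and depend on $(m-1)(k-1)$ parameters. ∎

**Remark.** The range $r\le13$ in Proposition 8 is best possible, in agreement with [JK, Theorem 1.2]. A functional that kills $\mathfrak m^4$ has rank at most $2m+2$. Hence $\dim Z_{6,14}\ge\binom93=84>6\cdot13+1$. This limits the estimate (2), but it does not rule out $k$-regular maps into dimension $m(k-1)+1$ for larger $k$.

## References

Theorem numbers for [BJJM] and [JK] refer to the arXiv versions.

[Ba] V. Baranovsky, *The variety of pairs of commuting nilpotent matrices is irreducible*, Transform. Groups 6 (2001), 3–8.

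[BCLZ] P. Blagojević, F. Cohen, W. Lück, G. Ziegler, *On complex highly regular embeddings and the extended Vassiliev conjecture*, Int. Math. Res. Not. (2016); arXiv:1410.6052.

[BJJM] J. Buczyński, T. Januszkiewicz, J. Jelisiejew, M. Michałek, *Constructions of $k$-regular maps using finite local schemes*, J. Eur. Math. Soc. 21 (2019); arXiv:1511.05707.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[IK] A. Iarrobino, V. Kanev, *Power Sums, Gorenstein Algebras, and Determinantal Loci*, Lecture Notes in Math. 1721, Springer, 1999.

[JK] J. Jelisiejew, H. Keneshlou, *On the construction of $k$-regular maps to Grassmannians via algebras of socle dimension two*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024), 1763–1798; arXiv:2112.14106.

[MM] M. Michałek, C. Miller, *Examples of $k$-regular maps and interpolation spaces*, arXiv:1512.00609.

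[MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[Pa] S. Pattanayak, *Dimensions and maximal-dimensional components of higher commuting varieties of symmetric pairs*, arXiv:2610.17737.

[Vi] J. Vill, *Dimensions of faces of Gram spectrahedra*, arXiv:2008.10315.
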